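\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ew}{\mathsf{E}}
\newcommand{\Pw}{\mathsf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bG}{\bar G}

\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \textbf{Steady-state limits of many-server queues with general service and patience times}}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study $G/GI/n+GI$ queues in the Halfin--Whitt regime, assuming of the service time only that its mean is finite. If the patience distribution has a positive derivative at zero, or if there is square-root spare capacity, then the normalized stationary customer counts are tight. Apart from one noiseless case, they converge to the unique stationary solution of a stochastic convolution equation. We also prove tightness for multiclass queues with non-exponential service times under all non-idling, non-preemptive policies.
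\end{abstract}

\section{Introduction}

Large service systems such as call centers are commonly modeled as many-server queues with impatient customers, and staffed in the Halfin--Whitt regime \cite{HW,GMR}. Limit theorems on bounded time intervals are available for general service and patience distributions \cite{MM,HZZ}. Staffing decisions, however, rest on steady-state quantities, about which such theorems say nothing.

Dai, Dieker and Gao \cite{DDG} closed this gap for the $GI/Ph/n+M$ queue, which has phase-type service times and exponential patience times. They proved that the diffusion-scaled stationary distributions are tight. They deduced convergence to the stationary law of the piecewise Ornstein--Uhlenbeck process of \cite{DHT,DG}, which justifies the numerical procedure of \cite{DH13} for that model. Their proof rests on a quadratic Lyapunov function built from the phase-type representation.

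This paper removes both distributional assumptions. The service distribution may be any distribution on $(0,\infty)$ with finite mean, so it may be lattice, singular or heavy-tailed. We prove three results.

First, the abandonment probability is $O(n^{-1/2})$ for every patience distribution, and the scaled stationary customer counts are tight (Theorem~\ref{thm:tight}). Second, the scaled stationary processes converge to the unique stationary solution of the limit equation (Theorem~\ref{thm:conv}). For a fixed patience distribution $F$ with $F'(0)=\alpha\ge0$ and spare capacity $\beta\sqrt n$, both theorems cover the whole range ``$\alpha>0$ or $\beta>0$''. The one exception is that Theorem~\ref{thm:conv} excludes $\beta\le 0$ when the limit has no noise at all; for $\beta<0$ uniqueness is then false. Hazard-rate scaling of the patience times is also allowed. Third, it is left open in \cite{DDG} whether the multiclass tightness theorem of Gamarnik and Stolyar \cite{GS} extends to non-exponential service times. Theorem~\ref{thm:multi} shows that it does for non-preemptive policies, whenever the service distributions have absolutely continuous components.

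We use neither a Markovian state nor a Lyapunov function. Our starting point is a stationary form of the convolution representation of Reed \cite{Reed} and Mandelbaum and Mom\v{c}ilovi\'c \cite{MM}. The observation that drives the proofs is that the queue length plus the cumulative number of abandonments obeys a maximum principle. This bounds the abandonment rate in a few lines, and it also yields uniqueness in the limit. For compactness we read the queue length as the solution of a Lindley equation along a random walk that runs backwards in time.

For queues without abandonment, steady-state limits were found for exponential \cite{HW}, deterministic \cite{JMM} and finitely supported lattice \cite{GM} service times. Tightness was proved under $2+\epsilon$ moments in \cite{GG} and under $1+\epsilon$ moments in \cite{GL}. Aghajani and Ramanan \cite{AR} proved convergence, for an infinite-dimensional state, under $3+\epsilon$ moments and smoothness conditions, and asked whether the technical conditions can be relaxed. For the customer count, Theorem~\ref{thm:conv} removes all of them.

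For queues with abandonment, exponential service times are treated in \cite{GMR,ZM,RT}, and recently with heavy-tailed batch arrivals in \cite{JPPX}. Braverman and Dai \cite{BD} obtained a rate of convergence for the $M/Ph/n+M$ queue. For general service and patience times, Kang and Ramanan \cite{KR} studied stationary distributions on the fluid scale. We know of no earlier steady-state limit theorem on the diffusion scale, with abandonment, for general service times.

The model and the limit equation are described in Section~\ref{sec:model}, and the main results are stated in Section~\ref{sec:main}. Section~\ref{sec:tight} proves tightness, Section~\ref{sec:conv} proves convergence, and Section~\ref{sec:multi} treats multiclass queues. Three lemmas used along the way are proved in Appendices~\ref{app:noise}--\ref{app:unique}, and the corollaries in Appendix~\ref{app:cor}.

\subsection*{Notation}
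Processes are indexed by $\R$ and are right-continuous with left limits. We write $y(s,t]=y(t)-y(s)$, and cumulative processes vanish at time $0$. Convergence in distribution, written $\Rightarrow$, is locally uniform for processes. A sequence of processes is $C$-tight if it is tight and its limit points are continuous. We put $\|y\|=\sup_{0\le t\le1}|y(t)|$, and $\|\cdot\|_2$ is the $L^2(\Prob)$ norm. The letter $C$ denotes a finite constant that does not depend on $n$ and may change between occurrences.

\section{$G/GI/n+GI$ queues and the limit equation}\label{sec:model}

\subsection{Model and assumptions}

The $n$th system has $n$ servers and one first-come-first-served queue. Customers $i\in\Z$ arrive at times $\dots\le t_0\le0<t_1\le\cdots$, with counting process $E^n$. Customer $i$ has a service time $S_i$ and a patience time $\zeta_i\in[0,\infty]$. The service distribution $G$ is fixed, has $G(0)=0$, and has mean $1$ by choice of time unit. We write $\bG=1-G$ and $F^n(x)=\Prob(\zeta_i<x)$. The superscript $n$ is omitted from the variables of individual customers.

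\begin{assumption}\label{ass:arr}
$E^n$ is a stationary point process with rate $\lambda^n$. The process $\tilde E^n(t)=(E^n(t)-\lambda^nt)/\sqrt n$ satisfies
\[
\E\sup_{0\le s\le t}\tilde E^n(s)^2\le C(1+t)\quad\text{for }t\ge0,\qquad \tilde E^n\Rightarrow c_aW,
\]
where $c_a\ge0$ and $W$ is a standard Brownian motion.
\end{assumption}

In the regime \eqref{eq:hw} below, this holds for stationary renewal arrivals obtained by rescaling one interarrival distribution with finite variance, as in \cite{DDG}.

Let $V_i$ be the offered waiting time of customer $i$, and set $\tau_i=t_i+V_i$ and $\chi_i=1\{\zeta_i\ge V_i\}$. If $\chi_i=1$, the customer is in service during $[\tau_i,\tau_i+S_i)$. Otherwise the customer abandons at time $t_i+\zeta_i$. The queueing discipline says that
\begin{equation}\label{eq:fcfs}
\tau_i=\inf\big\{t\ge t_i:\ \#\{j<i:\chi_j=1,\ \tau_j+S_j>t\}<n\big\}.
\end{equation}
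In particular $\tau_i$ is nondecreasing in $i$.

\begin{assumption}\label{ass:stat}
Each system is in a stationary regime. That is, the $V_i$ are finite and satisfy \eqref{eq:fcfs}, and the marked point process $(t_i;S_i,\zeta_i,V_i)$ is stationary. Moreover $S_i$, $\zeta_i$ and $\cF_{i-1}$ are independent, where $\cF_{i-1}$ is generated by $E^n$ and $\{(S_j,\zeta_j,V_{j+1}):j<i\}$.
\end{assumption}

Any stationary distribution of the usual Markovian state process gives such a regime; see \cite{DDG,KR} for existence results. We do not require the regime to be unique or ergodic. Averages over customers are denoted by $\E^0\varphi(V)=\E\sum_{0<t_i\le1}\varphi(V_i)/\lambda^n$, so the abandonment probability is $p^n=\E^0F^n(V)$. Finally, $X^n(t)$ is the number of customers in the system minus $n$, and $\tilde X^n=X^n/\sqrt n$.

\subsection{Halfin--Whitt regime and the limit equation}

We assume throughout that
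\begin{equation}\label{eq:hw}
\beta^n:=(n-\lambda^n)/\sqrt n\to\beta\in\R .
\end{equation}
Two conditions on the patience times will appear. The first is the scaling of \cite{HZZ}: for some locally Lipschitz function $f$,
\begin{equation}\label{eq:f}
\sqrt n\,F^n(x/\sqrt n)\to f(x)\qquad\text{for }x\ge0 .
\end{equation}
Then $f$ is nondecreasing, $f(0)=0$, and the convergence is locally uniform. The second is that for some $a>0$ and $b\ge0$,
\begin{equation}\label{eq:low}
F^n(x)\ge a(x\wedge1)-b/\sqrt n\qquad\text{for all }x\ge0\text{ and all }n.
\end{equation}
If $F^n=F$ is fixed and $F'(0)=\alpha$, then \eqref{eq:f} holds with $f(x)=\alpha x$, and \eqref{eq:low} holds when $\alpha>0$. Under the hazard-rate scaling $F^n(x)=1-\exp(-f(\sqrt nx)/\sqrt n)$ of \cite{RT}, condition \eqref{eq:low} holds when $\liminf_{x\to\infty}f(x)/x>0$.

Let $\xi$ be the continuous stationary Gaussian process with mean $-\beta$ and
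\begin{equation}\label{eq:cov}
\operatorname{Cov}(\xi(0),\xi(t))=\int_0^\infty\big(c_a^2\bG(s)+G(s)\big)\bG(s+t)\,ds,\qquad t\ge0 .
\end{equation}
The covariance tends to zero, so $\xi$ is ergodic. We call $\xi$ \emph{degenerate} if it is constant, which happens exactly when $c_a=0$ and service times are deterministic. The limit equation is
\begin{equation}\label{eq:limit}
X(t)=\xi(t)+\int_0^\infty X^+(t-s)\,G(ds)-\int_0^\infty\bG(s)f(X^+(t-s))\,ds,\qquad t\in\R .
\end{equation}
This is the equation of \cite{Reed,MM,HZZ}, started at time $-\infty$. A \emph{stationary solution} is a continuous process $X$, jointly stationary with $\xi$, that satisfies \eqref{eq:limit}, has $\E f(X^+(0))<\infty$, and has $X^+(t)=o(|t|)$ almost surely as $t\to-\infty$. The last two conditions make the integrals finite.

\section{The main results}\label{sec:main}

Assumptions \ref{ass:arr} and \ref{ass:stat} and condition \eqref{eq:hw} are in force from now on, except in Section~\ref{sec:multi}.

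\begin{theorem}\label{thm:tight}
\begin{enumerate}[(a)]
\item For arbitrary patience distributions $F^n$, we have $\sqrt n\,p^n\le C$ and $\E\tilde X^n(0)^-\le C$.
\item If $\beta>0$ or \eqref{eq:low} holds, then $\{\tilde X^n(0):n\ge1\}$ is tight.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:conv}
Assume \eqref{eq:f}. Assume also either that $\beta>0$, or that \eqref{eq:low} holds and $\xi$ is not degenerate. Then \eqref{eq:limit} has a stationary solution $X$, unique in law, which is a measurable function of $\xi$. Moreover $\tilde X^n\Rightarrow X$. In particular, the scaled stationary distributions converge to the law of $X(0)$.
\end{theorem}

The usual performance measures converge too.

\begin{corollary}\label{cor:perf}
Under the assumptions of Theorem~\ref{thm:conv}, $\sqrt n\,p^n\to\E f(X^+(0))$, and the law of $\sqrt nV$ under $\E^0$ converges to that of $X^+(0)$. If in addition \eqref{eq:low} holds and the mean patience times are bounded, then $\E\tilde X^n(0)^+\to\E X^+(0)$.
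\end{corollary}

For phase-type $G$, let $\pi_k(u)$ be the probability that a service of age $u$ is in phase $k$. Let $Z_k^n$ count the customers in phase $k$, and put $\tilde Z_k^n=(Z^n_k-n\int_0^\infty\pi_k)/\sqrt n$.

\begin{corollary}\label{cor:ph}
Under the assumptions of Theorem~\ref{thm:conv}, if $G$ is of phase type, then $(\tilde X^n(0),\tilde Z^n(0))$ converges in distribution. The limit depends on the patience distributions only through $f$.
\end{corollary}

This contains the main theorem of \cite{DDG}, and shows that the limit identified there remains valid for every patience distribution with $F'(0)=\alpha>0$.

Some hypothesis on abandonment is needed when $\beta\le0$, since the $M/M/n$ queue with $\lambda^n=n-1$ has a queue of order $n$. The nondegeneracy of $\xi$ cannot be dropped either. Suppose that $\xi$ is degenerate, $\beta<0$ and $f(x)=\alpha x$. Let $\rho$ be any continuous function of period $1$ and mean zero with $|\rho|\le-\beta/\alpha$, and let $\Theta$ be uniform on $[0,1]$. Then $-\beta/\alpha+\rho(t+\Theta)$ is a stationary solution.

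We obtain no rate of convergence, and we do not study the limit equation started at a finite time. For $n$-dependent patience distributions and $\beta\le0$, we do not know whether \eqref{eq:low} can be weakened to $f(\infty)>-\beta$.

\section{A convolution identity and tightness}\label{sec:tight}

It is convenient to record each abandonment at the arrival time of the customer. Let $R^n$ count the times $t_i$ with $\chi_i=0$, and let $B^n$ count the times $\tau_i$ with $\chi_i=1$. Let $I^n$ be the number of idle servers, and put
\[
Q^n(t)=\sum_i\chi_i1\{t_i\le t<\tau_i\},\qquad U^n(t)=\sum_i1\{t_i\le t<\tau_i\}.
\]
For these processes a tilde denotes division by $\sqrt n$. By \eqref{eq:fcfs},
\begin{equation}\label{eq:basic}
Q^n\le(X^n)^+\le U^n,\qquad(X^n)^-=I^n,\qquad U^nI^n=0 .
\end{equation}
Since $\tau_i$ is nondecreasing, the customers counted by $U^n(t)$ are the most recent arrivals. Hence
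\begin{equation}\label{eq:UQ}
U^n(t)\wedge E^n(t-u,t]\le Q^n(t)+R^n(t-u,t],\qquad u>0 .
\end{equation}

For a function $y$ of at most linear growth, define
\[
Py(t)=\int_0^\infty y(t-u)\,G(du).
\]
The number of busy servers is $\sum_i\chi_i1\{\tau_i\le t<\tau_i+S_i\}=(1-P)B^n(t)+\sqrt n\tilde M^n(t)$, where
\[
\tilde M^n(t)=\frac1{\sqrt n}\sum_i\chi_i\big(G(t-\tau_i)-1\{S_i\le t-\tau_i\}\big).
\]
Since $B^n$ and $E^n-R^n-Q^n$ differ by a constant, we obtain the identity
\begin{equation}\label{eq:id}
(1-P)(\tilde Q^n+\tilde R^n)=\xi^n+\tilde I^n,\qquad\text{where }\ \xi^n=-\beta^n+(1-P)\tilde E^n+\tilde M^n .
\end{equation}

Three elementary facts will be used repeatedly.
\begin{enumerate}
\item[(F1)] If $Y$ and $Y'$ have the same law and $Y-Y'$ is integrable, then $\E(Y-Y')=0$. (Truncate both variables.)
\item[(F2)] For fixed $n$, the total variation of $Q^n$ on $[0,1]$ is integrable. By (F1) and the ergodic theorem, $Q^n(t)=o(|t|)$ almost surely. Also $(1-P)Q^n(0)$ is integrable with mean zero.
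\item[(F3)] Let $y^n\Rightarrow y$, with $y$ continuous. If the $y^n$ have stationary increments and $\E\|y^n-y^n(0)\|\le C$, then $(1-P)y^n\Rightarrow(1-P)y$ jointly with $y^n$. If they are stationary and $\E\|y^n\|\le C$, the same holds for $Py^n$. (Cut the integral at $u=L$ and use $\int u\,G(du)<\infty$.)
\end{enumerate}

The next lemma collects what we need about $\xi^n$. It is proved in Appendix~\ref{app:noise}.

\begin{lemma}\label{lem:noise}
\begin{enumerate}[(a)]
\item $\E\|\xi^n\|^2\le C$.
\item For each $m\ge1$ we can write $\xi^n+\beta^n=e^n_m+(1-P)\psi^n_m$, with $e^n_m$ and $\psi^n_m$ jointly stationary with the system. They satisfy $\E\|\psi^n_m\|^2\le Cm^2$ and $\E|e^n_m(0)|\le\theta_m$, where $\theta_m\to0$ does not depend on $n$.
\item If $\{\tilde Q^n(0)\}$ is tight, then $\xi^n\Rightarrow\xi$ and $\lim_m\limsup_n\E\|e^n_m\|=0$. In that case $\xi+\beta=e_m+(1-P)\psi_m$ with $\E\|\psi_m\|^2<\infty$ and $\E\|e_m\|\to0$.
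\end{enumerate}
\end{lemma}

We now state the maximum principle. Note that $\bG(\frac12)>0$ because $G$ has mean $1$.

\begin{lemma}\label{lem:max}
Let $w$ be a locally bounded Borel function of at most linear growth with $\limsup_{t\to-\infty}w(t)/|t|\le0$. Let $\cB\subset\R$ and $y\ge0$. Suppose that for $0<t\le\frac12$,
\begin{enumerate}[(i)]
\item $w(t)\le Pw(t)+y$ if $t\in\cB$;
\item $w(t)\le\max\{w(0),\sup_{\cB\cap(0,t]}w\}$.
\end{enumerate}
Then for $\epsilon>0$ the function $w^*_\epsilon(t)=\sup_{s\le t}(w(s)+\epsilon s)$ is finite, and
\[
w^*_\epsilon(\tfrac12)-w^*_\epsilon(0)\le(y+2\epsilon)/\bG(\tfrac12).
\]
\end{lemma}

\begin{proof}
Finiteness follows from the growth condition. Put $A=G(\frac12)w_\epsilon^*(\frac12)+\bG(\frac12)w_\epsilon^*(0)$, so that $A\ge w^*_\epsilon(0)$. For $t\in\cB\cap(0,\frac12]$, condition (i) gives
\[
w(t)+\epsilon t\le\int\big(w(t-u)+\epsilon(t-u)\big)G(du)+\epsilon+y\le A+\epsilon+y .
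\]
By (ii), $w(t)+\epsilon t\le A+2\epsilon+y$ for all $t\in(0,\frac12]$. Thus $w^*_\epsilon(\frac12)\le A+2\epsilon+y$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
(a) Apply Lemma~\ref{lem:max} with $w=\tilde Q^n+\tilde R^n$, $\cB=\{t:I^n(t)=0\}$ and $y=\|\xi^n\|$. The growth conditions follow from (F2) and the ergodic theorem, and (i) follows from \eqref{eq:id}. Off $\cB$ we have $w=\tilde R^n$. The process $\tilde R^n$ jumps only at points of $\cB$, where $\tilde R^n\le w$. This gives (ii).

The process
\begin{equation}\label{eq:D}
D_\epsilon(t)=w^*_\epsilon(t)-\epsilon t-\tilde R^n(t)=\sup_{u\ge0}\big(\tilde Q^n(t-u)-\tilde R^n(t-u,t]-\epsilon u\big)
\end{equation}
is finite and stationary. By (F1),
\[
\E\tilde R^n(\tfrac12)+\tfrac\epsilon2=\E\big[w^*_\epsilon(\tfrac12)-w^*_\epsilon(0)\big]\le(\E\|\xi^n\|+2\epsilon)/\bG(\tfrac12).
\]
Letting $\epsilon\to0$ gives
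\begin{equation}\label{eq:R}
\lambda^np^n/\sqrt n=\E\tilde R^n(1)\le C .
\end{equation}
Taking expectations in \eqref{eq:id} gives $\E\tilde I^n(0)=\beta^n+\E\tilde R^n(1)\le C$.

(b) By (a) and \eqref{eq:basic}, it suffices to show that $\tilde U^n(0)$ is tight. Note that $E^n(-1,0]/n\to1$ in probability.

Suppose first that \eqref{eq:low} holds. Together with (a), it gives
\begin{equation}\label{eq:V}
\sqrt n\,\E^0[V\wedge1]\le C .
\end{equation}
The variable $U^n(0)\wedge E^n(-1,0]$ counts the $i$ with $t_i\le0<t_i+V_i\wedge1$. By Little's law its mean is $\lambda^n\E^0[V\wedge1]\le C\sqrt n$, and tightness follows.

Suppose next that $\beta>0$. We adapt the proof of Hopf's maximal ergodic lemma \cite{Kre}. Take $e=e^n_m$ and $\psi=\psi^n_m$ from Lemma~\ref{lem:noise}, fix $K>0$, and set $v=(\tilde Q^n-\psi-K)^+$. Where $\tilde Q^n>0$, identity \eqref{eq:id} gives $(1-P)\tilde Q^n\le\xi^n$, and hence $\tilde Q^n-\psi-K\le e-\beta^n+Pv$. Where $\tilde Q^n=0$, we have $v\le(|\psi|-K)^+$. In all cases
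\[
v-Pv\le|e|-\beta^n1\{\tilde Q^n>0,\ v>0\}+(|\psi|-K)^+ .
\]
The left side has mean zero by (F1). For $n$ with $\beta^n\ge\beta/2$ we get
\[
\Prob(\tilde Q^n(0)>2K)\le Cm^2/K^2+2(\theta_m+Cm^2/K)/\beta .
\]
Choosing first $m$ and then $K$ shows that $\tilde Q^n(0)$ is tight. By \eqref{eq:UQ} with $u=1$ and \eqref{eq:R}, so is $\tilde U^n(0)$.
\end{proof}

\section{A negative drift condition and convergence}\label{sec:conv}

By \eqref{eq:basic} and \eqref{eq:id},
\begin{equation}\label{eq:lindley}
\tilde Q^n-\tilde I^n=\eta^n+P\tilde Q^n,\qquad\tilde Q^n=(\eta^n+P\tilde Q^n)^+,\qquad\text{where }\ \eta^n=\xi^n-(1-P)\tilde R^n .
\end{equation}
To analyze this Lindley equation, let $0=T_0<T_1<\cdots$ be an auxiliary random walk with step distribution $G$. The symbols $\Pw$ and $\Ew$ refer to this walk alone, and ``stopping time'' means a stopping time of the walk. Wald's identity reads $\Ew T_\sigma=\Ew\sigma$. If $\sigma$ is bounded and $y$ has at most linear growth, then
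\begin{equation}\label{eq:dynkin}
\Ew\sum_{j<\sigma}(1-P)y(t-T_j)=y(t)-\Ew\,y(t-T_\sigma).
\end{equation}
We say that a function $\eta$ satisfies the \emph{drift condition} $\mathrm D(\delta,\epsilon,K)$ if
\[
\Ew\sum_{j<\sigma}\eta(t-T_j)\le K+\epsilon|t|-\delta\,\Ew\sigma
\quad\text{for all $t\le0$ and all bounded stopping times $\sigma$.}
\]
Define $\Phi_0\eta=0$ and $\Phi_{N+1}\eta=(\eta+P\Phi_N\eta)^+$.

\begin{lemma}\label{lem:lindley}
Let $Q$ and $\eta$ be locally bounded Borel functions on $(-\infty,0]$ that are $o(|t|)$ at $-\infty$, with $Q=(\eta+PQ)^+$. Suppose that $\eta$ satisfies $\mathrm D(\delta,\epsilon,K)$ with $\delta>0$. Let $\sigma_t=\min\{j\ge0:Q(t-T_j)=0\}$. Then for $t\le0$,
\begin{gather}
Q(t)+\delta\,\Ew\sigma_t\le K+\epsilon|t|,\label{eq:growth}\\
0\le Q(t)-\Phi_N\eta(t)\le\big((K+\epsilon|t|)/N+\epsilon\big)\,\Ew\sigma_t,\label{eq:approx}
\end{gather}
and $\Phi_N\eta(t)\to Q(t)$ as $N\to\infty$.
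\end{lemma}

\begin{proof}
Let $\sigma=\sigma_t\wedge N$. Since $(1-P)Q=\eta$ where $Q>0$, formula \eqref{eq:dynkin} gives
\[
Q(t)=\Ew\sum_{j<\sigma}\eta(t-T_j)+\Ew[Q(t-T_N);\sigma_t>N].
\]
For $\epsilon'>0$ choose $K'$ with $Q(t-u)\le K'+\epsilon'u$ for all $u\ge0$. The last term is then at most $(K'/N+\epsilon')\Ew\sigma$. So $Q(t)+(\delta-\epsilon'-K'/N)\Ew\sigma\le K+\epsilon|t|$. Letting $N\to\infty$ and then $\epsilon'\to0$ gives \eqref{eq:growth}.

By induction, $0\le Q-\Phi_{N+1}\eta\le1\{Q>0\}P(Q-\Phi_N\eta)$. Therefore
\[
Q(t)-\Phi_N\eta(t)\le\Ew[Q(t-T_N);\sigma_t>N]\le\Ew[K+\epsilon|t|+\epsilon T_{\sigma_t};\sigma_t>N].
\]
The right side tends to zero, and it is bounded as in \eqref{eq:approx}.
\end{proof}

The next lemma supplies the drift. Part (a) expresses that a fraction of order $n^{-1/2}$ of the service capacity is lost to idleness, even when $\beta\le0$. The proof is in Appendix~\ref{app:drift}.

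\begin{lemma}\label{lem:drift}
Under the assumptions of Theorem~\ref{thm:conv}, there is $\delta>0$ with the following properties.
\begin{enumerate}[(a)]
\item $\lim_{L\to\infty}\limsup_n\Prob\big(\tilde R^n(L)<(2\delta-\beta)L\big)=0$.
\item For all $\epsilon,\gamma>0$ there is $K$ such that, for all large $n$, the function $\eta^n$ satisfies $\mathrm D(\delta,\epsilon,K)$ outside an event of probability at most $\gamma$.
\end{enumerate}
\end{lemma}

The last ingredient is proved in Appendix~\ref{app:unique}.

\begin{lemma}\label{lem:unique}
Under the assumptions of Theorem~\ref{thm:conv}, let $X_1$ and $X_2$ be stationary solutions with the same $\xi$, such that $(\xi,X_1,X_2)$ is stationary. Suppose that $\lim_{t\to\infty}t^{-1}\int_0^tf(X_1^+(s))\,ds>-\beta$ almost surely. Then $X_1=X_2$ almost surely.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
By Theorem~\ref{thm:tight} and Lemma~\ref{lem:noise}, $\xi^n\Rightarrow\xi$. By Lemma~\ref{lem:noise}(a) and \eqref{eq:R}, $\E\|\eta^n\|\le C$, so $\eta^n(t)=o(|t|)$ almost surely. Lemmas \ref{lem:lindley} and \ref{lem:drift} thus show that for all $\epsilon,\gamma>0$ there is $K$ with
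\begin{equation}\label{eq:sub}
\Prob\big(\tilde Q^n(t)\le K+\epsilon|t|\text{ for all }t\le0\big)\ge1-\gamma\quad\text{for large }n .
\end{equation}
Below, $o(1)$ means convergence to zero in probability, uniformly over times in a compact set.

\textbf{Step 1: waiting times and abandonments.}
This step follows the pattern of \cite{DH10,HZZ}. By \eqref{eq:sub}, \eqref{eq:R} and \eqref{eq:UQ} with $u=1$, the processes $\tilde U^n$ are stochastically bounded on compact intervals. Monotonicity of $\tau_i$ gives
\begin{equation}\label{eq:snap}
E^n(t_i,t]\le U^n(t)\ \text{ for }t_i\le t<\tau_i,\qquad U^n(\tau_i)\le\#\{j:t_i\le t_j\le\tau_i\}.
\end{equation}
Since $\tilde E^n$ is $C$-tight, $E^n(t,t+x/\sqrt n\,]/\sqrt n=x+o(1)$, uniformly for bounded $x$. So the first inequality in \eqref{eq:snap} shows that $\max\{\sqrt nV_i:|t_i|\le T\}$ is stochastically bounded for every $T$.

The variables $1-\chi_i-F^n(V_i)$ are martingale differences for $(\cF_i)$, with conditional variance at most $F^n(V_i)$. Since $p^n\to0$, Doob's inequality and \eqref{eq:f} give
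\begin{equation}\label{eq:Rf}
\tilde R^n(s,t]=\frac1{\sqrt n}\sum_{s<t_i\le t}F^n(V_i)+o(1)=\frac1n\sum_{s<t_i\le t}f(\sqrt nV_i)+o(1).
\end{equation}
Hence $\tilde R^n$ is $C$-tight. Using \eqref{eq:UQ} with small fixed $u$, we conclude that $\tilde U^n-\tilde Q^n=o(1)$.

\textbf{Step 2: compactness.}
By (F3), $\eta^n$ is $C$-tight. By (F3) and induction, so is $\Phi_N\eta^n$ for each $N$. Fix $T$ and $\gamma$. Outside an event of probability $2\gamma$, both $\mathrm D(\delta,1,K_1)$ and $\mathrm D(\delta,\epsilon,K)$ hold, where $K_1$ does not depend on $\epsilon$. Then \eqref{eq:growth} and \eqref{eq:approx} give
\[
\sup_{-T\le t\le0}|\tilde Q^n(t)-\Phi_N\eta^n(t)|\le\big((K+\epsilon T)/N+\epsilon\big)(K_1+T)/\delta .
\]
This is small if we choose first $\epsilon$ and then $N$. By stationarity, $\tilde Q^n$ is $C$-tight on $\R$. Both inequalities in \eqref{eq:snap} now yield
\begin{equation}\label{eq:VQ}
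\sqrt nV_i=\tilde Q^n(t_i)+o(1).
\end{equation}

\textbf{Step 3: identification of the limit.}
Let $(\xi^n,\tilde Q^n,\tilde R^n)\Rightarrow(\xi,Q,R)$ along a subsequence. By \eqref{eq:Rf} and \eqref{eq:VQ}, $R(t)=\int_0^tf(Q(s))\,ds$, and therefore $(1-P)R(t)=\int_0^\infty\bG(s)f(Q(t-s))\,ds$. By \eqref{eq:sub}, $Q(t)=o(|t|)$ as $t\to-\infty$, and $P\tilde Q^n\Rightarrow PQ$ jointly with the other processes. So \eqref{eq:basic} and \eqref{eq:lindley} give
\[
\tilde X^n\Rightarrow X:=\xi+PQ-(1-P)R,\qquad Q=X^+ .
\]
By \eqref{eq:R} and Fatou's lemma, $\E f(Q(0))<\infty$. Thus $X$ is a stationary solution. By Lemma~\ref{lem:drift}(a), $\lim_tR(t)/t\ge2\delta-\beta$ almost surely.

Let $X'$ be any stationary solution. Couple $X$ and $X'$ so that they have the same $\xi$ and are conditionally independent given $\xi$. This coupling is stationary, so $X=X'$ by Lemma~\ref{lem:unique}. Hence the law of $(\xi,X)$ is unique, and the whole sequence converges. Taking for $X'$ a copy of $X$ shows that $X$ is a function of $\xi$.
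\end{proof}

\section{Multiclass queues}\label{sec:multi}

Now let $n$ servers be shared by classes $k=1,\dots,d$. Class $k$ arrives according to a stationary point process $E^n_k$ with rate $\lambda_k^n$ and $\operatorname{Var}E_k^n(t)\le Cn(1+t)$. Its service distribution $G_k$ on $(0,\infty)$ has finite mean $s_k$, and its patience times are exponential with rate $\alpha_k>0$. We assume that $|n-\sum_k\lambda^n_ks_k|\le C\sqrt n$. Let $Q^n_k$ and $Z^n_k$ be the numbers of class $k$ customers waiting and in service, and let $R^n_k$ count their abandonments as they occur.

We consider any stationary regime under a non-idling, non-preemptive policy that does not anticipate service or patience times. The last requirement means two things. The service time of a class $k$ customer has law $G_k$ given the history up to its entry, including the service times of customers who entered earlier. And $N^n_k(t)=R^n_k(t)-\alpha_k\int_0^tQ_k^n(s)\,ds$ is a martingale with unit jumps.

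\begin{theorem}\label{thm:multi}
The following hold uniformly over such policies.
\begin{enumerate}[(a)]
\item For each $k$, the sequence $\{Q^n_k(0)/\sqrt n\}$ is tight.
\item If every $G_k$ has a nonzero absolutely continuous component, then
\[
\E Q_k^n(0)+\E|Z^n_k(0)-\lambda^n_ks_k|\le C\sqrt n\qquad\text{for each }k.
\]
\end{enumerate}
\end{theorem}

Part (b) covers all phase-type and lognormal distributions. For exponential service times, \cite{GS} also allows preemption and bounds exponential moments.

\begin{proof}
We drop the superscript $n$. Let $P_k$ be the operator $P$ for $G_k$, and let $H_ky(t)=\int_0^\infty\bG_k(s)y(t-s)\,ds$. The abandonment rate $\alpha_k\E Q_k(0)$ is at most $\lambda_k$. So $Q_k(0)$ is integrable and $\E N_k(t)^2\le\lambda_kt$. The computation leading to \eqref{eq:id} gives
\begin{equation}\label{eq:multi}
Q_k+Z_k=\lambda_ks_k+\xi_k+P_kQ_k-\alpha_kH_kQ_k,\qquad\xi_k=(1-P_k)(E_k-\lambda_k\,\mathrm{id}-N_k)+M_k .
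\end{equation}
Here $M_k(0)$ is a sum of orthogonal terms, one for each class $k$ customer who has entered service, and its variance is at most $\lambda_ks_k$. Hence $\|\xi_k(0)\|_2\le C\sqrt n$.

Put $\xi_*=\sum_k(\xi_k+\lambda_ks_k)-n$. Summing \eqref{eq:multi} over $k$ and using that the policy does not idle, we get
\[
\sum_kQ_k=\Big(\xi_*+\sum_k(P_kQ_k-\alpha_kH_kQ_k)\Big)^+\le\xi_*^++\sum_k\big(P_kQ_k-\min\{P_kQ_k,\alpha_kH_kQ_k\}\big).
\]
Since $\E P_kQ_k(0)=\E Q_k(0)$, it follows that
\begin{equation}\label{eq:min}
\sum_k\E\min\{P_kQ_k(0),\alpha_kH_kQ_k(0)\}\le\E\xi_*(0)^+\le C\sqrt n .
\end{equation}

For (b), let $g_k$ be the density of the absolutely continuous component of $G_k$. The $k$th minimum in \eqref{eq:min} is at least $\int\min\{g_k(s),\alpha_k\bG_k(s)\}Q_k(-s)\,ds$, and $\int\min\{g_k,\alpha_k\bG_k\}>0$. So $\E Q_k(0)\le C\sqrt n$. The bound on $Z_k$ then follows from \eqref{eq:multi}.

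For (a), choose $h\in(0,1/\alpha_k]$ with $\bG_k(h)>0$. The $k$th minimum is at least
\[
\int\min\Big\{Q_k(-u),\,\alpha_k\int_{-u}^0Q_k(s)\,ds\Big\}G_k(du).
\]
Let $\ell$ be the time in $(0,h)$ during which $Q_k>K\sqrt n$, and let $q=\Prob(Q_k(0)>K\sqrt n)$. By stationarity, the mean of the last display is at least $\bG_k(h)\alpha_kK\sqrt n\,\E[\ell;Q_k(0)>K\sqrt n]$. Also $(hq)^2\le\E\ell^2\le2h\,\E[\ell;Q_k(0)>K\sqrt n]$. So \eqref{eq:min} gives $q^2\le C/K$.
\end{proof}

\appendix

\section{The noise process}\label{app:noise}

This appendix proves Lemma~\ref{lem:noise}. Let $\varphi(s,x)$ satisfy $\int\varphi(s,x)G(dx)=0$ for each $s$, and $|\varphi|^2:=\iint\varphi^2\,G(dx)\,ds<\infty$. Define
\[
\cM^n(\varphi)=n^{-1/2}\sum_i\chi_i\varphi(\tau_i,S_i).
\]
The summands are martingale differences, because $S_i$ is independent of $\cF_{i-1}$ and $\zeta_i$. The rate of $B^n$ is $\lambda^n(1-p^n)$, so Campbell's formula gives
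\begin{equation}\label{eq:iso}
\E\cM^n(\varphi)^2=(1-p^n)(\lambda^n/n)|\varphi|^2\le C|\varphi|^2 .
\end{equation}

\begin{lemma}\label{lem:clt}
If $\{\tilde Q^n(0)\}$ is tight, then $(\tilde E^n,\cM^n(\varphi))\Rightarrow(c_aW,\cM(\varphi))$, where $\cM(\varphi)$ is centered normal with variance $|\varphi|^2$ and is independent of $W$.
\end{lemma}

\begin{proof}
By tightness and \eqref{eq:R}, $B^n(s,t]/n\to t-s$ in probability. By \eqref{eq:iso} we may assume that $\varphi$ is bounded and is a compactly supported step function of $s$. The summands are then $O(n^{-1/2})$. The sum of their conditional variances is a finite combination of increments of $B^n/n$, and tends to $|\varphi|^2$ in probability. The martingale central limit theorem \cite[Corollary 3.1]{HH} applies. It applies conditionally on $E^n$, which is measurable with respect to every $\cF_i$, and this gives the independence.
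\end{proof}

The proof of (a) does not use Lemma~\ref{lem:clt} or \eqref{eq:R}, and neither does the proof of (b).

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
(a) Assumption~\ref{ass:arr} and Minkowski's inequality give $\E\|(1-P)\tilde E^n\|^2\le C$. By \eqref{eq:iso} and polarization,
\begin{equation}\label{eq:Mcov}
\E[\tilde M^n(0)\tilde M^n(t)]=(1-p^n)\frac{\lambda^n}n\int_0^\infty G(s)\bG(s+t)\,ds,\qquad t\ge0 .
\end{equation}

To control the supremum of $\tilde M^n$, we use the hazard decomposition of Krichagina and Puhalskii \cite{KP}. Let $\Lambda(du)=G(du)/\bG(u-)$ and
\[
\mu_i(x)=1\{S_i\le x\}-\int_{(0,x]}1\{S_i\ge u\}\Lambda(du),
\]
with $\mu_i(x)=0$ for $x\le0$. This is a martingale in $x$, and its increment over $(x',x]$ has variance at most $G(x)-G(x')$. Moreover
\[
1\{S_i\le x\}-G(x)=\mu_i(x)+\int_{(0,x]}\big(1\{S_i\ge u\}-\bG(u-)\big)\Lambda(du).
\]
For $t\ge0$ we therefore have
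\begin{equation}\label{eq:dec}
\tilde M^n(0)-\tilde M^n(t)=Y^n_0(t)+\int_{(0,\infty)}Y_u^n(t)\,\Lambda(du),
\end{equation}
where
\begin{align*}
Y^n_0(t)&=n^{-1/2}\sum_i\chi_i\big(\mu_i(t-\tau_i)-\mu_i(-\tau_i)\big),\\
Y^n_u(t)&=n^{-1/2}\sum_{i:-u<\tau_i\le t-u}\chi_i\big(1\{S_i\ge u\}-\bG(u-)\big),\qquad u>0 .
\end{align*}
Both are of the form $\cM^n(\varphi)$, with $|\varphi|^2\le t$ and $|\varphi|^2\le t\bG(u-)$ respectively.

Doob's inequalities apply to both. For $u>0$, this is because $\tau_i$ is nondecreasing and $\cF_{i-1}$-measurable, so that $Y^n_u$ runs through the partial sums of a martingale.

For $Y^n_0$, let $\mathcal H_t$ be generated by $E^n$ and the service entries and completions up to time $t$. Fix $i$ and condition on $\cF_{i-1}$, $\zeta_i$ and $(S_j,\zeta_j)_{j>i}$. Then $\tau_i$ and $\chi_i$ are known, and $S_i$ has law $G$. By \eqref{eq:fcfs}, the entries and completions up to time $t$ depend on $S_i$ only through $1\{\tau_i+S_i\le s\}$, $s\le t$. So $\chi_i\mu_i(t-\tau_i)$ is an $(\mathcal H_t)$-martingale, and hence so is $Y^n_0$.

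It follows that $\E\|Y^n_0\|^2\le C$ and $\E\|Y^n_u\|^2\le C\bG(u-)$. Since $\Prob(\bG(S_i-)\le x)\le x$,
\begin{equation}\label{eq:two}
\int\bG(u-)^{1/2}\Lambda(du)=\E\,\bG(S_i-)^{-1/2}\le2 .
\end{equation}
Minkowski's inequality in \eqref{eq:dec} completes the proof of (a).

(b) Let $A_m=m^{-1}\sum_{j<m}P^j$, and put
\[
e^n_m=A_m(\xi^n+\beta^n),\qquad\psi^n_m=\frac1m\sum_{j<m}\sum_{l<j}P^l(\xi^n+\beta^n).
\]
The decomposition holds by telescoping, and the bound on $\psi^n_m$ follows from (a). The arrival part of $e^n_m(0)$ is $-m^{-1}\Ew\tilde E^n(-T_m)$, whose $L^2$ norm is at most $Cm^{-1/2}$. The operator $A_m$ is convolution with a probability measure that gives mass at most $C/m$ to each unit interval. So by \eqref{eq:Mcov}, for every $L\ge1$,
\[
\E(A_m\tilde M^n(0))^2\le C\Big(\frac Lm+\int_L^\infty\bG(s)\,ds\Big).
\]
Taking $L=\sqrt m$ gives $\theta_m\to0$.

(c) Let $Y^n$ be one of the processes $Y^n_u$, $u\ge0$. It has stationary increments. By Lemma~\ref{lem:clt}, $Y^n(\gamma)$ is asymptotically normal with variance at most $\gamma$, and it is bounded in $L^2$. By Doob's inequality,
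\[
\limsup_n\Prob\Big(\sup_{0\le t\le\gamma}|Y^n(t)|>2\epsilon\Big)\le\epsilon^{-1}\limsup_n\E(|Y^n(\gamma)|-\epsilon)^+=o(\gamma)\quad\text{as }\gamma\to0 .
\]
So $Y^n$ is $C$-tight. Let $\omega(y,\gamma)$ be the modulus of continuity of $y$ on $[0,1]$. The $L^2$ bounds give $\lim_{\gamma\to0}\limsup_n\E\,\omega(Y^n,\gamma)=0$. By \eqref{eq:dec}, \eqref{eq:two} and dominated convergence, the same holds for $\tilde M^n$. Lemma~\ref{lem:clt} identifies the finite-dimensional limits of $\tilde M^n$, and (F3) gives $(1-P)\tilde E^n\Rightarrow c_a(1-P)W$. The two limits are independent, and their covariances add up to \eqref{eq:cov}. Thus $\xi^n\Rightarrow\xi$.

By stationarity, $\E\,\omega(e^n_m,\gamma)\le\E\,\omega(\xi^n,\gamma)$. Hence $\E\|e^n_m\|\le\E\,\omega(\xi^n,\gamma)+(1+1/\gamma)\theta_m$. Let $n\to\infty$, then $m\to\infty$, then $\gamma\to0$. The statement for $\xi$ follows from (F3) and Fatou's lemma.
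\end{proof}

\section{The negative drift condition}\label{app:drift}

This appendix proves Lemma~\ref{lem:drift}, under the assumptions of Theorem~\ref{thm:conv}. We use the maximal ergodic inequality \cite{Kre}: for a stationary nonnegative sequence $(d_k)$,
\begin{equation}\label{eq:maxerg}
\Prob\Big(\sup_{j\ge1}\frac{d_0+\dots+d_{j-1}}j>x\Big)\le\frac{\E d_0}x .
\end{equation}
We first bound the noise seen along the walk.

\begin{lemma}\label{lem:walk}
For all $\epsilon,\gamma>0$ there is $K$ such that for all large $n$, outside an event of probability at most $\gamma$,
\[
\Ew\sum_{j<\sigma}(\xi^n+\beta^n)(t-T_j)\le K+\epsilon(|t|+\Ew\sigma)
\]
for all $t\le0$ and all bounded stopping times $\sigma$. The same inequality holds almost surely for $\xi+\beta$, with a finite random $K$.
\end{lemma}

\begin{proof}
Write $\xi^n+\beta^n=e+(1-P)\psi$ as in Lemma~\ref{lem:noise}. Let $e_k^*$ and $\psi_k^*$ be the suprema of $|e|$ and $|\psi|$ over $J_k=(-k-1,-k]$, $k\ge0$. Fix $\epsilon'>0$. By Lemma~\ref{lem:noise}(c) and \eqref{eq:maxerg}, we can choose $m$ so that for large $n$, with probability at least $1-\gamma/2$,
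\[
\sum_{k\le j}e_k^*\le\epsilon'(j+1)\quad\text{for all }j .
\]
By Chebyshev's inequality and a union bound, we can then choose $K'$ so that, with probability at least $1-\gamma/2$, we have $\psi^*_k\le K'+\epsilon'k$ for all $k$.

On these events, \eqref{eq:dynkin} bounds the contribution of $(1-P)\psi$ by $2K'+\epsilon'(2|t|+\Ew\sigma)$. Let $\kappa=\sum_j\Pw(T_j\le1)$, which is finite. By the strong Markov property, the expected number of $j<\sigma$ with $t-T_j\in J_k$ is at most $\kappa\,\Pw(|t|+T_\sigma\ge k)$. So the contribution of $e$ is at most
\[
\kappa\,\Ew\sum_{k\le|t|+T_\sigma}e^*_k\le\kappa\epsilon'(1+|t|+\Ew\sigma).
\]
Take $\epsilon'=\epsilon/(2+\kappa)$. The same argument applies to $\xi$, for every $\gamma>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
(a) If $\beta>0$, take $\delta=\beta/2$. So assume that $\beta\le0$, that \eqref{eq:low} holds, and that $\xi$ is not degenerate. Put $z=\tilde Q^n+\tilde R^n$.

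\textbf{Step 1: long waits.}
By \eqref{eq:V}, customers with $V_i>1$ arrive at rate at most $C\sqrt n$. The other customers contribute at most $C$ to $\E\tilde Q^n(0)$. With \eqref{eq:R}, this gives
\begin{equation}\label{eq:zinc}
\E|z(t)-z(t-u)|\le C(1+u),\qquad u\ge0 .
\end{equation}
Suppose that $V_i>1$ and $|\tau_i|\le L$ for some $i$. Then $U^n(t)\ge E^n(t-\frac12,t]$ for some $t\in\frac12\Z$ with $|t|\le L+1$. Since $\tilde U^n(0)$ is tight, the probability of this event tends to zero. Splitting the sum at $|\tau_i|=L$, we obtain for every integrable function $g\ge0$ that
\begin{equation}\label{eq:long}
n^{-1/2}\sum_i1\{V_i>1\}g(\tau_i)\to0\quad\text{in probability.}
\end{equation}

\textbf{Step 2: a lower bound on idleness.}
With $a$ from \eqref{eq:low}, let $P_ay(t)=\int_0^\infty ae^{-au}y(t-u)\,du$. This operator commutes with $P$, and $(P_ay)'=a(y-P_ay)$. Put $Y=z-P_az$. Applying $P_a$ to \eqref{eq:id} gives
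\begin{equation}\label{eq:smooth}
P_a(\xi^n+\tilde I^n)(t)=(1-P)P_az(t)=a\int_0^\infty\bG(s)Y(t-s)\,ds .
\end{equation}
The process $\sqrt nz$ has the increments of $E^n-B^n$. Therefore
\[
\sqrt n\,Y(t)=\sum_{t_i\le t}e^{-a(t-t_i)}-\sum_{\tau_i\le t}\chi_ie^{-a(t-\tau_i)}\ge\sum_{\tau_i\le t}e^{-a(t-\tau_i)}\big(e^{-aV_i}-\chi_i\big).
\]
By \eqref{eq:low},
\[
e^{-aV_i}-\chi_i\ge\big(1-\chi_i-F^n(V_i)\big)-1\{V_i>1\}-bn^{-1/2}1\{V_i\le1\}.
\]
The first term contributes to the lower bound for $Y(t)$ a martingale sum of variance at most $Cp^n\to0$. The second is controlled by \eqref{eq:long}. The third contributes at least $-be^an^{-1}\sum_{t_i\le t}e^{-a(t-t_i)}$, which tends to $-be^a/a$ in $L^1$.

Put $b'=be^a$. From \eqref{eq:smooth} and $\tilde I^n\ge0$ we conclude that, for each fixed $L$,
\[
\int_0^LP_a\tilde I^n\,dt\ge\int_0^L(P_a\xi^n+b')^-\,dt-o(1),
\]
where $o(1)$ tends to zero in probability as $n\to\infty$. The formula for $(P_a\tilde I^n)'$ gives $\int_0^L\tilde I^n\ge\int_0^LP_a\tilde I^n-P_a\tilde I^n(0)/a$. So by \eqref{eq:id},
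\begin{equation}\label{eq:int}
\int_0^L(1-P)z\,dt\ge\int_0^L\big(\xi^n+(P_a\xi^n+b')^-\big)\,dt-P_a\tilde I^n(0)/a-o(1).
\end{equation}

\textbf{Step 3: from idleness to abandonment.}
We have
\[
\int_0^L(1-P)z\,dt-z(0,L]=\int G(du)\int_0^u\big(z(-v,L-v]-z(0,L]\big)\,dv .
\]
By \eqref{eq:zinc}, the $L^1$ norm of this is at most $C\int u(1+u\wedge L)\,G(du)$, which is $o(L)$ uniformly in $n$. Furthermore $\tilde R^n(L)\ge z(0,L]-\tilde Q^n(L)$. The variables $\tilde Q^n(L)$ and $P_a\tilde I^n(0)$ are tight by Theorem~\ref{thm:tight}, and their laws do not depend on $L$.

Divide the integral on the right of \eqref{eq:int} by $L$, and let $n\to\infty$ and then $L\to\infty$. Since $\xi^n\Rightarrow\xi$ and $\xi$ is ergodic, it converges in probability to $-\beta+\delta_0$, where
\[
\delta_0=\E\big(P_a\xi(0)+b'\big)^- .
\]
The Gaussian variable $P_a\xi(0)$ has positive variance, since otherwise $P_a\xi$ and hence $\xi$ would be constant. So $\delta_0>0$, and (a) holds with $\delta=\delta_0/3$.

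(b) In both cases above, $c:=2\delta-\beta\ge0$. We may assume that $\epsilon\le\delta/2$. Let $d_k=(cL-\tilde R^n(-(k+1)L,-kL])^+$, so that $0\le d_k\le cL$. By (a) and \eqref{eq:maxerg}, we can choose $L$ so that for large $n$, with probability at least $1-\gamma/2$, we have $d_0+\dots+d_{j-1}\le\epsilon Lj/2$ for all $j$. On this event,
\[
\tilde R^n(t-u,t]\ge c(u-2L)-\tfrac\epsilon2(|t|+u)\qquad\text{for }t\le0,\ u\ge0 .
\]
Apply \eqref{eq:dynkin} to $\tilde R^n$, and Lemma~\ref{lem:walk} with $\epsilon/2$ and $\gamma/2$. This gives
\[
\Ew\sum_{j<\sigma}\eta^n(t-T_j)\le K+2cL+\epsilon|t|-(2\delta-\epsilon+\beta^n-\beta)\,\Ew\sigma ,
\]
which proves (b) for large $n$.
\end{proof}

\section{Uniqueness of the stationary solution}\label{app:unique}

The proof below finds a time at which a suitable difference of two solutions attains its maximum over the whole past. It does so by tilting and counting contact points, as in the Alexandrov--Bakelman--Pucci method for elliptic equations.

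\begin{proof}[Proof of Lemma~\ref{lem:unique}]
For $i=1,2$, put $Q_i=X_i^+$, $I_i=X_i^-$, $R_i(t)=\int_0^tf(Q_i(s))\,ds$ and $\eta_i=\xi-(1-P)R_i$. Then
\[
(1-P)(Q_i+R_i)=\xi+I_i,\qquad Q_i=(\eta_i+PQ_i)^+ .
\]
By the ergodic theorem, $R_i(t)/t$ converges to a shift-invariant limit $\bar R_i$ as $t\to\pm\infty$, and $\eta_i(t)=o(|t|)$.

Suppose that the lemma fails. After conditioning on an invariant event and exchanging the indices if necessary, we may assume that almost surely $X_1\not\equiv X_2$, $\bar R_1\ge\bar R_2$ and $\bar R_1>-\beta$. The conditioning preserves stationarity, integrability and almost sure statements.

For every $\epsilon>0$, there is a random $K$ with $R_1(t-u,t]\ge\bar R_1u-\epsilon(|t|+u)-K$ for all $t\le0$ and $u\ge0$. By Lemma~\ref{lem:walk} and \eqref{eq:dynkin}, $\eta_1$ therefore satisfies a drift condition with $\delta=(\bar R_1+\beta)/2>0$.

Define
\[
r=R_1-R_2,\qquad z=r+Q_1-Q_2,\qquad w=\max\{z,r\},\qquad\cB=\{t:Q_1(t)>Q_2(t)\}.
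\]
On $\cB$ we have $I_1=0$, and hence
\begin{equation}\label{eq:subh}
w=z=Pz-I_2\le Pw\qquad\text{on }\cB .
\end{equation}
Off $\cB$ we have $w=r$ and $r'\le0$. Since $w$ is continuous and $w(t)/|t|\to\bar R_2-\bar R_1\le0$ as $t\to-\infty$, Lemma~\ref{lem:max} applies with $y=0$.

\textbf{Step 1: record times exist.}
Call $t$ a \emph{record time} if $w(s)\le w(t)$ for all $s\le t$. The variable $\Delta_\epsilon=w^*_\epsilon(\frac12)-w^*_\epsilon(0)$ lies between $0$ and $2\epsilon/\bG(\frac12)$. The process $w^*_\epsilon(t)-\epsilon t-r(t)$ is stationary, so (F1) gives $\E\Delta_\epsilon=\epsilon/2+\E r(\frac12)\ge\epsilon/2$. Therefore
\[
\Prob(\Delta_\epsilon>0)\ge\bG(\tfrac12)/4\qquad\text{for every }\epsilon>0 .
\]
If $\Delta_\epsilon>0$, then the compact set
\[
\{t\in[0,\tfrac12]:w(t-u)\le w(t)+\epsilon u\text{ for all }u\ge0\}
\]
is not empty. These sets decrease as $\epsilon\downarrow0$. So with probability at least $\bG(\frac12)/4$, there is a record time in $[0,\frac12]$. By stationarity, the same holds for $[-\frac12,0]$.

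\textbf{Step 2: a record time forces equality.}
Let $t\le0$ be a record time and $M=w(t)$. If $t\in\cB$, then \eqref{eq:subh} shows that $w(t-u)=M$ for $G$-almost every $u$, and these points are again record times. So the walk $t-T_j$ visits only record times with value $M$, up to and including its first exit from $\cB$. By Lemma~\ref{lem:lindley} it reaches a zero of $Q_1$, so it does exit. Hence there is $t'\le t$ with $r(t')=M$ and $r\le w\le M$ on $(-\infty,t']$.

Fix $s<t'$, and let $\ell$ be a Lipschitz constant of $f$ on the range of $Q_1$ and $Q_2$ over $[s,t']$. On this interval,
\[
r'\le\ell(Q_1-Q_2)^+=\ell(w-r)\le\ell(M-r).
\]
So $u\mapsto e^{\ell u}(M-r(u))$ is nonnegative and nondecreasing there, and it vanishes at $t'$. Thus $r\equiv M$ on $(-\infty,t']$, and $\eta_1=\eta_2$ on this half-line. By Lemma~\ref{lem:lindley}, applied with the origin moved to $t'$, both $Q_1$ and $Q_2$ equal $\lim_N\Phi_N\eta_1$ there. Hence $X_1=X_2$ on $(-\infty,t']$.

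The random time $\sup\{t:X_1=X_2\text{ on }(-\infty,t]\}$ is therefore finite with positive probability. By stationarity its law on $\R$ is translation invariant, which is impossible.
\end{proof}

\section{Proofs of the corollaries}\label{app:cor}

\begin{proof}[Proof of Corollary~\ref{cor:perf}]
We first show that $\tilde R^n(\frac12)$ is uniformly integrable. Take $\epsilon=1$ in \eqref{eq:D} and write $D=D_1\ge0$. Then
\[
\tilde R^n(\tfrac12)=D(0)-D(\tfrac12)+\Gamma-\tfrac12,\qquad\Gamma=w_1^*(\tfrac12)-w_1^*(0).
\]
The variables $\Gamma$ are bounded in $L^2$ by Lemmas \ref{lem:noise} and \ref{lem:max}, and $D(0)$ is tight by \eqref{eq:sub}. Also $D(0)-D(\frac12)\ge-\Gamma$.

Let $Y_K=(D(0)-K)^+-(D(\frac12)-K)^+$. It differs from $D(0)-D(\frac12)$ by at most $K$, and it has mean zero by (F1). Therefore
\[
\E|Y_K|=2\E Y_K^-\le2\E[\Gamma;D(\tfrac12)>K],
\]
which tends to zero as $K\to\infty$, uniformly in $n$. This proves uniform integrability, and hence $\lambda^np^n/\sqrt n=\E\tilde R^n(1)\to\E f(X^+(0))$. The claim about $\sqrt nV$ follows from \eqref{eq:VQ}, by averaging a bounded continuous function of $\sqrt nV_i$ over the arrivals in $(0,1]$.

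Now assume \eqref{eq:low}. The sum $n^{-1/2}\sum_{0<t_i\le1}F^n(V_i)$ differs from $\tilde R^n(1)$ by a term that vanishes in $L^2$, so it is uniformly integrable. By \eqref{eq:low}, so is $n^{-1/2}\sum_{0<t_i\le1}(V_i\wedge1)$. With \eqref{eq:VQ}, this gives
\[
\sqrt n\,\E^0[V\wedge1]\to\E X^+(0),\qquad\sqrt n\,\E^01\{V>1\}\to0 .
\]
By Little's law,
\[
\E X^n(0)^+=\lambda^n\E^0[V\wedge\zeta]\le\lambda^n\big(\E^0[V\wedge1]+\E^01\{V>1\}\,\E\zeta\big).
\]
Hence $\limsup_n\E\tilde X^n(0)^+\le\E X^+(0)$. Fatou's lemma gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ph}]
Replace the mark $S_i$ by the whole phase trajectory of customer $i$. Formula \eqref{eq:iso} and Lemma~\ref{lem:clt} are unaffected. Let $\varphi_k(s,\cdot)$ be the centered indicator that a service begun at time $s\le0$ is in phase $k$ at time $0$. Then
\[
Z^n_k(0)=\sqrt n\,\cM^n(\varphi_k)-\int_0^\infty\pi_k'(u)B^n(-u,0]\,du .
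\]
Consequently
\[
\tilde Z^n_k(0)=\cM^n(\varphi_k)-\beta^n\int_0^\infty\pi_k(u)\,du-\int_0^\infty\pi_k'(u)\,(\tilde E^n-\tilde R^n-\tilde Q^n)(-u,0]\,du .
\]
The derivative $\pi_k'$ decays exponentially, so Assumption~\ref{ass:arr}, \eqref{eq:R} and \eqref{eq:sub} control the tail of the last integral. The processes $\tilde E^n$ and $\xi^n$ and the variables $\cM^n(\varphi_k)$ converge jointly, to a limit that does not involve $F^n$. The limits of $\tilde X^n$, $\tilde Q^n$ and $\tilde R^n$ are functions of $\xi$ determined by \eqref{eq:limit}. The claim follows.
\end{proof}

\end{document}
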